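# Itinerant ferromagnetism at vanishing interaction strength in a dipolar Fermi gas with anisotropic spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Fermi gas with contact and dipolar interactions and a three-dimensional spin-orbit coupling (SOC) of anisotropy $\gamma$, without a mean-field approximation. In an explicit regime of strong SOC and small anisotropy, we prove that every many-body ground state is locally magnetized once $\lambda_s+4\pi\lambda_d>\frac43(1-\gamma^{-2})^{2/3}$, where $\lambda_s$ and $\lambda_d$ are the contact and dipolar couplings. Above a fixed multiple of this value the gas is asymptotically a saturated ferromagnet, and the exponent $2/3$ is sharp for saturation. The critical interaction, previously found to level off in Hartree-Fock calculations, therefore tends to zero, almost as fast as the inverse fourth power of the SOC strength. The bounds extend to low temperatures.

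## I. INTRODUCTION

Stoner explained itinerant ferromagnetism as a competition between repulsion and Fermi pressure [1]. His criterion normally requires strong coupling, where correlations make mean-field theory unreliable [2]. A dilute repulsive gas is provably unpolarized to leading order [3], and cold-atom experiments at strong repulsion must contend with pairing [4]. A large density of states is not enough either: diagrammatic Monte Carlo finds no Stoner instability at an ordinary two-dimensional van Hove point down to the lowest accessible temperatures [5]. Rigorous examples of itinerant ferromagnetism mostly concern special lattice models [6] or the Hartree-Fock functional itself [7].

Dipolar forces offer a second route. Without SOC, however, the Hartree-Fock transition of a purely dipolar gas occurs at a coupling of order one, close to a mechanical instability [8].

SOC, now available in three dimensions [9], enhances interactions at low density. For the two-dimensional Rashba gas, variational and renormalized mean-field arguments predict ferromagnetic and nematic states at weak coupling [10,11]. For isotropic Weyl SOC, the random phase approximation gives a strongly reduced critical repulsion, but the resulting order is a spin density wave, not a ferromagnet [12]. Feng *et al.* [13] treated anisotropic SOC in a dipolar gas by numerical Hartree-Fock theory. Their critical interaction decreases with $\gamma$ and then levels off. At strong SOC they also found an "abnormal" region, in which a smaller anisotropy is more favorable.

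Here we show that this reversed trend can drive the critical interaction to zero, and we prove it for the full many-body Hamiltonian. Density waves, paired states and correlated states are all admitted as competitors. We know of no earlier proof of ferromagnetic order in a weakly interacting spin-orbit coupled gas. Section II defines the model, Sec. III states and proves the results, and Sec. IV discusses their scope.

## II. MODEL

The SOC is $\alpha_0(k_x\sigma_x+k_y\sigma_y+\gamma k_z\sigma_z)$ with $\gamma>1$. In units $\hbar=2m=1$ and $\alpha_0=2$, and after adding a constant, the single-atom Hamiltonian is

$$h(\mathbf k)=k^2+2(k_x\sigma_x+k_y\sigma_y+\gamma k_z\sigma_z)+\gamma^2 .$$

Let $T$ be its second quantization for $N$ atoms in a periodic box of volume $V=L^3$, with $n=N/V$. The interactions need a short-distance regularization, so we keep only momenta $|\mathbf k|\le\Lambda$, for any fixed $\Lambda\ge2$. Both helicity bands are retained.

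The pair potential is that of Ref. [13],

$$g\,\delta(\mathbf r)+\frac{d^2}{r^3}\left[\boldsymbol\sigma\cdot\boldsymbol\sigma'-3(\boldsymbol\sigma\cdot\hat{\mathbf r})(\boldsymbol\sigma'\cdot\hat{\mathbf r})\right],\qquad g\ge0 .$$

Its dipolar part has Fourier transform $D(\Pi_{ij}-\delta_{ij}/3)\sigma_i\sigma'_j$, with $D=4\pi d^2$ and $\Pi_{ij}(\mathbf q)=\hat q_i\hat q_j$. The value at $\mathbf q=0$ encodes the sample shape. We take a sample elongated along $z$, for which $\Pi(0)=\mathrm{diag}(\frac12,\frac12,0)$.

A contact term acts only on singlets, where $\boldsymbol\sigma\cdot\boldsymbol\sigma'=-3$. The interaction is therefore exactly

$$W=G\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\,d^3x+\frac{D}{2V}\sum_{\mathbf q}\Pi_{ij}(\mathbf q):\!s^i_{-\mathbf q}s^j_{\mathbf q}\!:\,,\qquad G=g+D, \tag{1}$$

where $s^i_{\mathbf q}$ is the Fourier component of $\psi^\dagger\sigma_i\psi$.

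We use the parameters $\lambda_s=gn/\epsilon_F$, $\lambda_d=nd^2/\epsilon_F$, $\lambda_{\rm soc}=\alpha_0k_F/\epsilon_F$ and $\lambda_T$ (the temperature in units of $\epsilon_F$). Here $k_F=(3\pi^2n)^{1/3}$ and $\epsilon_F=k_F^2$. We also set

$$\delta=1-\gamma^{-2},\qquad \mu=w^2=(2\delta)^{2/3}\epsilon_F,\qquad \theta=\frac{w}{\sqrt\delta},\qquad u=\frac{Gn}{\mu}=\frac{\lambda_s+4\pi\lambda_d}{(2\delta)^{2/3}} .$$

Then $n=w\theta^2/6\pi^2$ and $G=6\pi^2uw/\theta^2$. With a probing Zeeman field $|b|\le1$, the Hamiltonian is

$$H=T+W-b\mu(N_\uparrow-N_\downarrow).$$

The total and local magnetizations are

$$M=\frac{\langle N_\uparrow-N_\downarrow\rangle}{N},\qquad M_\ell=\frac1N\Big\langle\sum_c|N_{c\uparrow}-N_{c\downarrow}|\Big\rangle .$$

The sum runs over a grid of cubic cells $c$ of side $\ell$, and we average over translations of the grid. In the ideal gas, $M_\ell\to0$ when $n\ell^3\to\infty$.

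## III. RESULTS

We begin with the single-atom spectrum. With $r=(k_\perp^2+\gamma^2k_z^2)^{1/2}$, the lower band is

$$\varepsilon(\mathbf k)=(r/\gamma-\gamma)^2+\delta k_\perp^2, \tag{2}$$

and the upper band has energy at least $1$. There are two valleys, at $k_z=\mp\gamma$, with spin up and spin down and with transverse mass $m/\delta$. If all atoms occupy one valley, their Fermi energy is $\mu$. Their Fermi sea is then a curved cap of half-thickness $w$ and radius $\theta$.

For comparison, define the Stoner functions

$$t(M)=\frac35\left[\Big(\frac{1+M}2\Big)^{5/3}+\Big(\frac{1-M}2\Big)^{5/3}\right],\qquad e_S(u)=\min_{|M|\le1}\left[t(M)+\frac u4(1-M^2)\right].$$

**Theorem.** *Fix $16/3<p<6$ and $u>0$, and let*

$$1-\gamma^{-2}=\lambda_{\rm soc}^{-p},\qquad \lambda_s+4\pi\lambda_d=u\,(2\delta)^{2/3},$$

*with any ratio of $\lambda_s\ge0$ to $\lambda_d\ge0$. Define $\eta$ and $\ell$ by Eq. (3) below. Then $\eta\to0$ as a power of $1/\lambda_{\rm soc}$, and $n\ell^3\ge\eta^{-3}$. For large $\lambda_{\rm soc}$, every ground state has the following properties as $L\to\infty$.*

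*(a) At $b=0$,*

$$M_\ell\ge1-2\sqrt{[e_S(u)-t(0)]/u}-C\eta .$$

*The right side has a positive limit whenever $\lambda_s+4\pi\lambda_d>\frac43\delta^{2/3}$, that is, $u>\frac43\,2^{-2/3}\approx0.84$.*

*(b) If $u\ge3000$, the ground-state energy $E$ and the magnetization obey*

$$\left|\frac{E}{N\mu}-\Big(\frac35-|b|\Big)\right|\le C\eta,\qquad M\,\mathrm{sgn}\,b\ge1-\frac{C\eta}{|b|}\quad(b\ne0).$$

*At $b=0$, $M_\ell\ge1-C\sqrt\eta$.*

*(c) For every $u$, $t(M)\le e_S(u)+|b|+C\eta$.*

Throughout, $C$ depends only on $p$, $u$ and $\Lambda$, and terms that are $o(V)$ are dropped.

Define the spontaneous magnetization by letting $L\to\infty$, then $\lambda_{\rm soc}\to\infty$, then $b\to0^+$. By (b), it equals $1$ for $u\ge3000$. By (c), it is less than $1$ for $u<1$, since then $e_S(u)<t(1)$. It also vanishes as $u\to0$. The coupling needed for saturated ferromagnetism is thus fixed up to a constant factor:

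$$(\lambda_s+4\pi\lambda_d)_c\asymp(1-\gamma^{-2})^{2/3}=\lambda_{\rm soc}^{-2p/3}\longrightarrow0 .$$

The exponent $2p/3$ can be taken arbitrarily close to $4$. The result includes the purely dipolar gas.

The factor $\delta^{2/3}$ comes from the heavy transverse mass. The proof has to show that correlations cannot undo this gain. The reason is that a thin curved cap leaves very little phase space for scattering, as in the large-$N$ picture of Fermi liquids [14]. We first prove that the repulsion cannot be screened, and then that mixing the two valleys costs energy.

### A. Scales and valleys

We have $\theta\asymp w^\beta$ with $\beta=(6-p)/(2p+6)\in(0,1/25)$. Choose

$$\eta=w^{\min\{\beta/3,\,(1-25\beta)/30\}},\quad a=\frac{w}{\theta^4\eta^4},\quad \kappa=\frac{w}{\theta^{16}\eta^{14}},\quad \ell=\frac{\eta^3}{\kappa},\quad \rho=\frac\theta\eta . \tag{3}$$

We take $L$ to be a multiple of $\ell$. Then

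$$n\ell^3=\frac{\theta^{50}\eta^{51}}{6\pi^2w^2}\ge\eta^{-3},\qquad \delta\ll w\ll a\ll\kappa\ll\ell^{-1}\ll\rho\le C\eta^2 .$$

The errors below will be $C\mu\mathcal N$ times the following numbers, where $\mathcal N=N+\langle T\rangle/\mu$:

$$\begin{aligned}
e_1&=\theta^{-2}(w/a)^{1/2}\ln\kappa^{-1}=\eta^2\ln\kappa^{-1}, & e_2&=\theta^{-2}(a/w)(a/\kappa)^{1/2}=\eta,\\
e_3&=\theta^{-2}(a\kappa/w)^{1/2}\le Cw^{(1-22\beta)/6}, & e_4&=\theta^{-2}\rho^4\le C\eta^2,\\
e_5&=\theta^{-2}\rho^2\kappa\ell=\eta, & e_6&=\theta^{-2}a/(w\ell^2)\le C\eta^{-2}w^{(2-14\beta)/3},\\
e_7&=\kappa^3/n\le\eta^{12}.
\end{aligned}$$

Each of them is $O(\eta)$.

Let the shell $S$ consist of the lower-band modes with $||\mathbf k|-1|\le a$. Let the caps $\mathcal C_\pm$ consist of the modes of $S$ with $k_\perp\le\rho$ and $\mp k_z>0$. Write $1_\pm$ for their indicator functions and $N_\pm$ for their particle numbers. We need three facts.

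First, $r/\gamma-\gamma=|\mathbf k|-1+O(\delta)$. Hence $\varepsilon\ge(|\mathbf k|-1)^2/4$ when $||\mathbf k|-1|\ge w$. All modes outside the caps have energy at least $\mu/\eta^2$, so

$$N-\langle N_++N_-\rangle\le\eta^2\mathcal N. \tag{4}$$

Second, for $k_\perp\le2\rho$ in $S$, we can choose the band spinor $\phi_{\mathbf k}$ so that its large component is $1+O(\rho^2)$. The other component is $O(\rho)$. The large component is $\uparrow$ near $\mathcal C_+$ and $\downarrow$ near $\mathcal C_-$.

Third, put $z=(\gamma^2-k_\perp^2/\gamma^2)_+^{1/2}$ and define on all of $\mathbb R^3$

$$\tilde\varepsilon_\pm(\mathbf k)=(k_z\pm z)^2+\delta k_\perp^2 .$$

On the caps, $(r/\gamma)^2-\gamma^2=k_z^2-z^2$, which gives

$$(1-C\rho^2)\,\tilde\varepsilon_\pm\le\varepsilon\le\tilde\varepsilon_\pm\quad\text{on }\mathcal C_\pm. \tag{5}$$

The set $\{\tilde\varepsilon_\pm<\mu\}$ is a sheared ellipsoid inside $\mathcal C_\pm$. It holds density $n$, with energy $\frac35\mu$ per atom and pressure $\mathcal P=\frac25n\mu$. Let $\tilde T$ be the energy of the atoms in the caps, computed with $\tilde\varepsilon_\pm$.

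### B. Scattering in a thin shell

Let $c_1,\dots,c_4$ annihilate band modes, and write

$$Q[F]=\frac1V\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4}F(1,2,3,4)\,c_1^\dagger c_2^\dagger c_4c_3,\qquad \mathbf P=\mathbf k_1+\mathbf k_2,\quad\mathbf q=\mathbf k_1-\mathbf k_3 .$$

Let $\|F\|$ be the infimum of the total weight with which $F$ can be written as a superposition of products $\bar f_1(1)\bar f_2(2)f_3(3)f_4(4)$, with $|f_i|\le1$. This norm is submultiplicative. A function of $\mathbf q$, $\mathbf P$ or $\mathbf k_1-\mathbf k_4$ has norm at most the $L^1$ norm of its inverse Fourier transform.

Put $\psi_f(\mathbf x)=V^{-1/2}\sum f\,c\,e^{i\mathbf k\cdot\mathbf x}$. For a normalized state $\Psi$ and sets of modes $A,A'$, define

$$\mathcal B(A,A')^2=\sup_{|f|\le1_A,\ |f'|\le1_{A'}}\int\|\psi_{f'}(\mathbf x)\psi_f(\mathbf x)\Psi\|^2d^3x .$$

If $F$ is supported in $A_1\times A_2\times A_3\times A_4$, the Cauchy-Schwarz inequality gives

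$$|\langle Q[F]\rangle|\le\|F\|\,\mathcal B(A_1,A_2)\,\mathcal B(A_3,A_4). \tag{6}$$

Let $v(A)$ be the number of modes in $A$ divided by $V$, and $N_A$ the number of atoms in them. The anticommutation relations give $\|\psi_{f'}(\mathbf x)\|^2\le v(A')$, so

$$\mathcal B(A,A')^2\le v(A')\langle N_A\rangle. \tag{7}$$

**Lemma 1.** *Always $\mathcal B(A,A')^2\le Cw\mathcal N$. If one of the sets is disjoint from $S$, then $\mathcal B^2\le C(w^2/a)\mathcal N$. If both lie in $S\cap\{k_\perp\le2\rho\}$, then $\mathcal B^2\le C\rho^2w\mathcal N$.*

*Proof.* Divide the lower band into a layer $Z_0$, where $||\mathbf k|-1|\le w$, and layers $Z_j$, where $2^{j-1}w<||\mathbf k|-1|\le2^jw$. Put the upper band in the last layer. Then $v(Z_i)\le C2^iw$ and $\langle N_{Z_j}\rangle\le C4^{-j}\mathcal N$.

For $i\le j$, Eq. (7) gives $\mathcal B(Z_i,Z_j)\le C(w\mathcal N)^{1/2}2^{i/2-j}$. Summing over $i\le j$ proves the first bound. In the second case only $2^jw>a$ occurs. In the third case each volume gains a factor $C\rho^2$. ∎

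The next lemma uses the fact that the anticommutator of two cubic fermion operators is only quartic. This device appears in Refs. [15,16]; here we combine it with the curvature of the shell.

**Lemma 2.** *Let $F$ be supported in $S^4$. Suppose it vanishes whenever one of $|\mathbf P|$, $|\mathbf k_1-\mathbf k_3|$, $|\mathbf k_1-\mathbf k_4|$ is less than $\kappa$. Then in every state*

$$|\langle Q[F]\rangle|\le C\|F\|\,Na^{3/2}\kappa^{-1/2}.$$

*Proof.* We may antisymmetrize $F$ in $3,4$. Write $Q[F]=\sum_1c_1^\dagger R_1$, with $R_1=V^{-1}\sum_{234}Fc_2^\dagger c_4c_3$. Then

$$|\langle Q[F]\rangle|^2\le N\sum_1\langle R_1^\dagger R_1\rangle\le N\sum_1\langle\{R_1^\dagger,R_1\}\rangle .$$

Define $B_{12}=\sum_{34}Fc_4c_3$ and $O_{13}=\sum_{24}Fc_2^\dagger c_4$, with momentum conserved in all sums. The six-operator terms cancel in the anticommutator, and Wick's theorem gives

$$V^2\sum_1\{R_1^\dagger,R_1\}=\sum_{12}B_{12}^\dagger B_{12}+4\sum_{13}O_{13}O_{13}^\dagger-2\sum_{1234}|F|^2c_2^\dagger c_2 .$$

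Drop the last term. The first sum is restricted to $|\mathbf P|\ge\kappa$ and the second to $|\mathbf q|\ge\kappa$. Keeping these restrictions, Minkowski's inequality reduces the estimate to a product vertex supported in $S^4$.

In bipolar coordinates about two centers a distance $q$ apart, $d^3k=(2\pi/q)\,r_1r_2\,dr_1dr_2$. Two copies of the shell therefore intersect in a volume at most $Ca^2/q$. So at most $CVa^2/\kappa$ pairs $(1,2)$ share a given $\mathbf P$, and at most that many pairs $(1,3)$ share a given $\mathbf q$.

By Parseval's identity, the two sums divided by $V^2$ have expectations at most

$$\frac{Ca^2}{\kappa}\int\|\psi_{f_4}\psi_{f_3}\Psi\|^2\quad\text{and}\quad\frac{Ca^2}{\kappa}\int\|\psi_{f_4}^\dagger\psi_{f_2}\Psi\|^2 .$$

Each integral is at most $v(S)N\le CaN$. ∎

### C. The repulsion is not screened

Let $K(\mathbf r)=\ell^{-3}\prod_i(1-|r_i|/\ell)_+$, which has unit integral. With $\chi_0=1_+(1)1_-(2)1_+(3)1_-(4)$, define

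$$W_\ell=G\,Q[\hat K(\mathbf q)\chi_0].$$

This operator has a simple meaning. Let $\mathcal J$ be the isometry that sends each band mode to the plane wave $e^{i\mathbf k\cdot\mathbf x}$ with one of four orthogonal labels: $+$, $-$, other lower band, or upper band. In the state $\mathcal J^{\otimes N}\Psi$, positions and labels have a joint probability distribution. Two points at separation $\mathbf r$ lie in the same cell of a random grid with probability $\ell^3K(\mathbf r)$. Hence

$$\langle W_\ell\rangle=\frac{G}{\ell^3}\,\mathbb E\sum_cN_{c+}N_{c-}\ge0, \tag{8}$$

where $\mathbb E$ includes the average over the grid.

**Proposition 1.** *In every state, $\langle W\rangle\ge\langle W_\ell\rangle-C\eta\mu\mathcal N$.*

*Proof.* Let $\zeta$ be a fixed smooth radial cutoff rescaled by $\kappa$, with $0\le\zeta\le1$. It equals $1$ for $|\mathbf q|\le\kappa$ and $0$ for $|\mathbf q|\ge2\kappa$. Recall that $D\le G\le Cw/\theta^2$.

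*Step 1: the second term of Eq. (1).* Its part weighted by $\zeta(\mathbf q)$ is nonnegative apart from the normal-ordering correction. That correction is at least $-CD\kappa^3N$, which is the error $e_7$.

The remaining part has vertex

$$\frac{1-\zeta(\mathbf q)}{q^2}\,\langle\phi_1|\mathbf q\cdot\boldsymbol\sigma|\phi_3\rangle\langle\phi_2|\mathbf q\cdot\boldsymbol\sigma|\phi_4\rangle .$$

A smooth dyadic decomposition of $\kappa\le q\le2\Lambda$ shows that

$$\|(1-\zeta)\hat q_i\hat q_j\|\le C\ln\kappa^{-1},\qquad \|(1-\zeta)q^{-2}\|\le C\kappa^{-2}.$$

By Eq. (6) and Lemma 1, the terms with a leg outside $S$ give the error $e_1$.

Inside $S$ we have $\mathbf k\cdot\boldsymbol\sigma\,\phi_{\mathbf k}=-\phi_{\mathbf k}+y_{\mathbf k}$ with $|y_{\mathbf k}|\le Ca$. Therefore

$$\langle\phi_1|\mathbf q\cdot\boldsymbol\sigma|\phi_3\rangle=\langle y_1|\phi_3\rangle-\langle\phi_1|y_3\rangle$$

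has norm at most $Ca$. The same holds for legs $2,4$, because $\mathbf q=\mathbf k_4-\mathbf k_2$. The resulting error is $\theta^{-2}(a/\kappa)^2\le e_2$.

*Step 2: reduction of the contact term to the caps.* Terms with a leg outside $S$ again give $e_1$. What remains is $(G/V)\sum_{\mathbf P}B_{\mathbf P}^\dagger B_{\mathbf P}$. Here

$$B_{\mathbf P}=\sum\phi_3(\uparrow)\phi_4(\downarrow)\,c_4c_3,\qquad A_{\mathbf P}=\sum1_+(3)1_-(4)\,c_4c_3,$$

with both sums over pairs in $S$ of total momentum $\mathbf P$. For each $\mathbf P$,

$$B^\dagger B\ge[1-\zeta(\mathbf P)]\left[A^\dagger A+A^\dagger(B-A)+(B-A)^\dagger A\right].$$

The cross term has vertex

$$[1-\zeta(\mathbf P)]\,1_+(1)1_-(2)\,\omega,\qquad \omega=\phi_3(\uparrow)\phi_4(\downarrow)-1_+(3)1_-(4).$$

The caps are far apart, so $\zeta(\mathbf k_1-\mathbf k_3)$ and $\zeta(\mathbf k_1-\mathbf k_4)$ have disjoint supports here. We split the vertex into three parts.

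- The part weighted by $1-\zeta(\mathbf k_1-\mathbf k_3)-\zeta(\mathbf k_1-\mathbf k_4)$ satisfies Lemma 2 and gives $e_2$.
- In the part weighted by $\zeta(\mathbf k_1-\mathbf k_4)$, leg $3$ is near $\mathcal C_-$ and leg $4$ is near $\mathcal C_+$. There $\|\omega\|\le C\rho^2$, and Lemma 1 gives $e_4$.
- In the part weighted by $\zeta(\mathbf k_1-\mathbf k_3)$, the terms with $3\in\mathcal C_+$ and $4\in\mathcal C_-$ also have $\|\omega\|\le C\rho^2$ and give $e_4$. Otherwise leg $3$ or leg $4$ lies in the rim $\rho<k_\perp\le\rho+2\kappa$, which has $v\le Ca\kappa$. Equations (6) and (7) with Lemma 1 then give $e_3$.

We are left with $G\,Q[(1-\zeta(\mathbf P))\chi_0]$.

*Step 3: smearing.* Use the identity

$$1-\zeta(\mathbf P)-\hat K=[1-\zeta(\mathbf P)][1-\zeta(\mathbf q)](1-\hat K)+[1-\zeta(\mathbf P)]\zeta(\mathbf q)(1-\hat K)-\zeta(\mathbf P)\hat K .$$

Multiplied by $\chi_0$, the first term satisfies Lemma 2 and gives $e_2$. Since $\|\zeta(\mathbf q)(1-e^{i\mathbf q\cdot\mathbf r})\|\le C\kappa|\mathbf r|$, the second term has norm at most $C\kappa\ell$ and gives $e_5$.

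For the third term, $Q[\zeta(\mathbf P)e^{-i\mathbf q\cdot\mathbf r}\chi_0]$ is a sum of squares for each $\mathbf r$. Hence $Q[\zeta(\mathbf P)\hat K\chi_0]$ can only increase if $K$ is replaced by a larger function. Take

$$K'(\mathbf r)=C\ell^{-3}|j(\mathbf r/\ell)|^2\ge K(\mathbf r),$$

where $\hat j\ge0$ is a smooth bump supported in $|\mathbf q|\le1/2$. Then $\int K'\le C$, and $\hat K'$ vanishes for $q>1/\ell$.

Divide the range of $\mathbf k_1$ into cubes of side $1/\ell$. For each cube, the momenta $\mathbf k_3$, $-\mathbf k_2$ and $-\mathbf k_4$ lie in a concentric cube of side $C/\ell$, whose intersection with $S$ has $v\le Ca/\ell^2$. The enlarged cubes have bounded overlap. Equations (6) and (7) therefore bound the total by $Ca\ell^{-2}N$, which gives $e_6$. ∎

### D. Mixing the valleys costs energy

Berezin, Li and Yau [17] showed that fermions confined by hard walls have at least the semiclassical kinetic energy. We need a version with walls of finite height and the same sharp bulk term.

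**Lemma 3.** *Let $\xi=\tilde\varepsilon_\pm(-i\nabla)-\mu$ and $U=33\mu$. Let $0\le\Gamma\le1$ be a one-body density matrix of finite rank and finite kinetic energy. For any measurable region $X$ of the box,*

$$\mathrm{tr}\,\xi\Gamma+U\,\mathrm{tr}\,1_{X^c}\Gamma\ge-\mathcal P|X|-o(V),$$

*uniformly in $X$ and $\Gamma$.*

*Proof.* Write $\xi=\xi_>-\xi_<$ with $\xi_>,\xi_<\ge0$ its positive and negative parts. Put $\chi=1_X$, $\chi'=1-\chi$ and $N'=\mathrm{tr}\,\chi'\Gamma$. We have $\mathrm{tr}\,\xi_<\chi=\mathcal P|X|+o(V)$, and

$$\mathrm{tr}\,\xi\Gamma+\mathrm{tr}\,\xi_<\chi=Y-2\,\mathrm{Re}\,\mathrm{tr}\,\chi'\xi_<\chi\Gamma-\mathrm{tr}\,\xi_<\chi'\Gamma\chi'\ \ge\ Y-2\sqrt{JN'}-\mu N'. \tag{9}$$

Here $Y=\mathrm{tr}\,\xi_>\Gamma+\mathrm{tr}\,\xi_<\chi(1-\Gamma)\chi$. In terms of the Hilbert-Schmidt norm,

$$J=\|\chi'\xi_<\chi\|_2^2=\tfrac12\|[\xi_<,\chi]\|_2^2=\sum_{\mathbf k\mathbf k'}|\chi_{\mathbf k\mathbf k'}|^2\,[\xi_<(\mathbf k)-\xi_<(\mathbf k')]_+^2 .$$

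For $s>0$, let $P_s$ and $P'_s$ project on $\xi>s$ and $\xi<-s$. Inserting $1=\Gamma+(1-\Gamma)$ gives

$$\|P_s\chi P'_s\|_2^2\le2\,\mathrm{tr}\,P_s\Gamma+2\,\mathrm{tr}\,P'_s\chi(1-\Gamma)\chi .$$

Integration over $s$ yields $Y\ge I/2$, where

$$I=\sum_{\mathbf k\mathbf k'}|\chi_{\mathbf k\mathbf k'}|^2\min\{\xi_<(\mathbf k),\xi_>(\mathbf k')\}.$$

We claim that $J\le16\mu I+o(V)$. Fix $\mathbf k'-\mathbf k$ and $\mathbf k_\perp$. As functions of $k_z$, both $f=\xi(\mathbf k)$ and $\tilde f=\xi(\mathbf k')$ are parabolas with leading coefficient $1$ and minimum at least $-\mu$. Their difference is linear. The set $\{f<0\}$ has length at most $2w$, and the slope of $f$ on it is at most $2w$ in modulus.

Suppose that $h_0=\max(f_<-\tilde f_<)$ is positive. Then

$$\int(f_<-\tilde f_<)_+^2\,dk_z\le2wh_0^2 .$$

At the maximum, $f\le-h_0$ and $\tilde f-f\ge h_0$. Move from this point in a direction in which $\tilde f-f$ does not decrease. Then $f$ passes through every value in $[-h_0,0]$ while $\tilde f\ge f+h_0$. Therefore

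$$\int\min\{f_<,\tilde f_>\}\,dk_z\ge\frac1{2w}\int_{-h_0}^0\min\{-y,\,h_0+y\}\,dy=\frac{h_0^2}{8w}.$$

The first integral is thus at most $16\mu$ times the second.

Now integrate over $\mathbf k_\perp$. Both integrands are supported in a fixed compact set and are equicontinuous, so their Riemann sums converge uniformly in $\mathbf k'-\mathbf k$. The weight $|\chi_{\mathbf k\mathbf k'}|^2$ depends only on $\mathbf k'-\mathbf k$, and its sum over that difference is at most $1$. This proves the claim.

Finally, $2\sqrt{JN'}\le J/(32\mu)+32\mu N'$. The right side of Eq. (9) is therefore at least $-33\mu N'-o(V)$. ∎

To apply the lemma to a correlated state, we treat a small fraction of the atoms as classical, an idea taken from Refs. [18].

**Proposition 2.** *Let $u_*=\frac52\cdot33^2=2722.5$. In every state,*

$$\langle\tilde T\rangle+\frac{u_*}{u}\langle W_\ell\rangle\ge\frac35\mu N-C\eta\mu\mathcal N .$$

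*Proof.* Fix the grid. In $\mathcal J^{\otimes N}\Psi$, measure the positions and labels of the first $N_r=\lceil\eta N\rceil$ atoms. For each cell let $x=N_{c+}$ and $y=N_{c-}$ count all atoms. Let $\hat x,\hat y$ be the corresponding counts of measured atoms, multiplied by $N/N_r$. Put $\Delta_c=|x-\hat x|+|y-\hat y|$.

The joint distribution of the atoms is exchangeable, so the measured ones form a uniformly random sample. Given the unordered configuration, $\hat x$ has mean $x$ and variance at most $x/\eta$, and likewise for $\hat y$. By the Cauchy-Schwarz inequality,

$$\mathbb E\sum_c\Delta_c\le N\left(\frac{2}{\eta n\ell^3}\right)^{1/2}\le\sqrt2\,\eta N. \tag{10}$$

Set $m_0=\mathcal P\ell^3/U$. Assign a cell to $X_0$ if $\hat x,\hat y<m_0$. Otherwise assign it to $X_+$ if $\hat x\ge\hat y$, and to $X_-$ if not.

Conditional on the measurement, the other atoms are in an antisymmetric state. Their one-body density matrices for the labels $\pm$ therefore lie between $0$ and $1$. Apply Lemma 3 to them with $X=X_\pm$. The measured atoms contribute at least $-\mu N_r$ to $\tilde T-\mu(N_++N_-)$.

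Since $U/m_0=(u_*/u)G/\ell^3$, we obtain

$$\Big\langle\tilde T-\mu(N_++N_-)+\frac{u_*}uW_\ell\Big\rangle\ge-\mathcal PV-\mu N_r+\frac U{m_0}\,\mathbb E\sum_c\Theta_c ,$$

where

$$\Theta_c=\begin{cases}y(x-m_0)&\text{in }X_+,\\ x(y-m_0)&\text{in }X_-,\\ (m_0-x)(m_0-y)&\text{in }X_0 .\end{cases}$$

In every case $\Theta_c\ge-2m_0\Delta_c$:

- In $X_+$, a negative value requires $x<m_0$. Then $m_0-x\le\min\{\Delta_c,m_0\}$ and $y\le x+\Delta_c\le m_0+\Delta_c$. The case $X_-$ is symmetric.
- In $X_0$, a negative value requires one count to exceed $m_0$. It does so by at most $\Delta_c$, and the other factor is at most $m_0$.

Now use Eqs. (4) and (10) and $\mu N-\mathcal PV=\frac35\mu N$, and average over the grid. ∎

### E. Proof of the theorem

*Upper bound.* Fill the $N(1\pm M')/2$ lowest modes of $\tilde\varepsilon_\pm$ to form a Slater determinant. By Eq. (5), its kinetic energy is at most $\mu Nt(M')$. Both exchange terms from Eq. (1) are nonpositive. The occupied spinors are tilted from the $z$ axis by $O(\theta)$, so the direct terms total $\mu N[u(1-M'^2)/4+O(\theta^2)]$. Hence

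$$\frac E{\mu N}\le\min_{|M'|\le1}\left[t(M')+\frac u4(1-M'^2)-bM'\right]+C\eta. \tag{11}$$

Proposition 1 and $W_\ell\ge0$ then give $\mathcal N\le CN$ in every ground state. With Eq. (5), they also give

$$E\ge\langle\tilde T+W_\ell\rangle-b\mu NM-C\eta\mu N. \tag{12}$$

*From valleys to spins.* We use a one-atom-at-a-time replacement, as in the theory of quantum Wasserstein distances [19]. Let $\mathcal I$ embed the physical one-atom space in the labeled space by $\uparrow\,\mapsto+$ and $\downarrow\,\mapsto-$. By Eq. (4) and the form of the spinors, $\|(\mathcal J-\mathcal I)_j\Psi\|\le C\eta$ for each atom $j$.

Let $\Phi$ be either $\sum_c|N_{c+}-N_{c-}|$ or $N_+-N_-$. Omitting atom $j$ changes $\Phi$ by at most $1$. The expectation of $\Phi$ with atom $j$ omitted does not depend on which isometry acts on $j$. So replacing $\mathcal I$ by $\mathcal J$ on that atom changes $\langle\Phi\rangle$ by at most $2\|(\mathcal J-\mathcal I)_j\Psi\|$. Summing over $j$ shows that $M$ and $M_\ell$ may be computed from the labels, with error $C\eta$.

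Two estimates follow. The Pauli principle in each valley, with Eq. (4), gives

$$\langle\tilde T\rangle\ge\mu N\,[t(M)-C\eta]. \tag{13}$$

Next use $|x-y|\ge x+y-2\sqrt{xy}$, the Cauchy-Schwarz inequality and Eq. (8):

$$M_\ell\ge1-2\left(\frac{\langle W_\ell\rangle}{u\mu N}\right)^{1/2}-C\eta. \tag{14}$$

*Part (c)* follows from Eqs. (11)–(13) and $W_\ell\ge0$.

*Part (a).* At $b=0$ the same equations and $t(M)\ge t(0)$ give

$$\langle W_\ell\rangle\le\mu N\,[e_S(u)-t(0)+C\eta].$$

Insert this in Eq. (14), noting that $e_S(u)>t(0)$. The limiting bound is positive if $e_S(u)<t(0)+u/4$. Since $t(M)=t(0)+\frac13\,2^{-2/3}M^2+O(M^4)$, this holds for $u>\frac43\,2^{-2/3}$.

*Part (b).* Equation (11) with $M'=\pm1$, Eq. (12) and Proposition 2 give

$$\frac35-bM+\Big(1-\frac{u_*}u\Big)\frac{\langle W_\ell\rangle}{\mu N}-C\eta\le\frac E{\mu N}\le\frac35-|b|+C\eta .$$

For $u\ge3000$ this yields the energy, the bound on $M$, and $\langle W_\ell\rangle\le C\eta\mu N$. Equation (14) then gives the bound on $M_\ell$. ∎

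*Sample shape.* The lower bounds use only $\Pi(0)\ge0$ and $\mathrm{tr}\,\Pi(0)=1$. For a spherical sample the dipolar Hartree term is absent, as in Ref. [13], and the trial energy per volume increases by $Dn^2M'^2/6$. The proof of (a) then gives local order whenever $\lambda_s+\frac{4\pi}3\lambda_d>\frac43\delta^{2/3}$. The threshold vanishes with the same power.

### F. Finite temperature

Put $\tau=\lambda_T/(2\delta)^{2/3}$, the temperature in units of $\mu$. For $\tau$ below a constant depending on $p$, $u$ and $\Lambda$, all magnetization bounds of the theorem hold in the Gibbs state, with $\eta$ replaced by $\eta+\tau$ in the error terms.

To see this, let $\mathcal S$ be the entropy. The Gibbs variational principle gives $\langle H\rangle\le E+\tau\mu\mathcal S$. By Eq. (2), the number of modes with energy below $E'$ is at most $CVE'^{3/2}/\delta$. Hence

$$\mathcal S\le\frac{\langle T\rangle}\mu+\sum_{\rm modes}\ln(1+e^{-\varepsilon/\mu})\le C\mathcal N .$$

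The upper bound (11) thus holds for $\langle H\rangle$ with the extra term $C\tau\mathcal N/N$. The rest of the proof applies to mixed states by linearity and purification. In particular, the local order in (a) survives up to temperatures $\lambda_T$ of order $\delta^{2/3}$.

## IV. CONCLUSION

For experiments, the results favor strong SOC tuned slightly to the easy-axis side of the isotropic point. The two spin states occupy separate momentum valleys, so polarization appears as a valley imbalance in time of flight. Our estimates are asymptotic, and they give no quantitative prediction at the values of $\lambda_{\rm soc}$ of order one studied in Ref. [13].

Three limitations remain. The window $16/3<p<6$ and the constant $3000$ come from the proof and are not optimized. Between the thresholds in (a) and (b) we prove local order only, so a long-period modulation like that of Ref. [12] is not excluded there. Finally, the spontaneous magnetization is defined with the strong-SOC limit taken before the field is removed, and we do not prove long-range order at a fixed finite $\lambda_{\rm soc}$.

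In summary, anisotropic SOC produces itinerant ferromagnetism at arbitrarily weak dipolar or contact interaction, with all many-body correlations included. In the regime studied, local order sets in no later than $\lambda_s+4\pi\lambda_d=\frac43(1-\gamma^{-2})^{2/3}$, and the threshold for saturated ferromagnetism is of the same order.
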